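\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator*{\median}{median}

\title{Recovering orbits from invariants:\\ a short proof of the sample complexity theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

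\begin{document}
\maketitle

\begin{abstract}
Bandeira, Blum-Smith, Kileel, Niles-Weed, Perry and Wein showed that estimating an orbit of a compact group under Gaussian noise of variance $\sigma^2$ takes $\Theta(\sigma^{2d})$ samples, where $d$ is the number of moments needed to determine the orbit. They also showed that, for a generic signal recovered up to a finite list, $d$ can be read off from a transcendence degree. We give short, self-contained proofs of both results, allowing projections and heterogeneous samples.

The lower bound follows from Poisson's integral formula in the signal-to-noise ratio and one Gaussian integral, with no series expansion. The upper bound follows from a single minimization. The algebraic criterion follows by examining one invariant at a time, with no algebraic geometry and no finite generation theorem.
\end{abstract}

\section{Introduction}

Let a compact group $G$ act orthogonally on $\RR^p$, and let $\theta\in\RR^p$ be an unknown \emph{signal}. We see independent copies of
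\begin{equation}\label{eq:basic}
y=g\cdot\theta+\xi ,
\end{equation}
where $g$ is Haar-distributed and $\xi\sim\cN(0,\sigma^2I)$ is independent of $g$. Multi-reference alignment is the case of cyclic shifts, and a projected version with $G=\mathrm{SO}(3)$ models cryo-electron microscopy. The data can reveal at most the orbit of $\theta$.

\begin{question}[informal]
How fast must the number of samples grow with $\sigma$ if the orbit of $\theta$ is to be estimated to a fixed accuracy?
\end{question}

The answer is the main theorem of \cite{BBK}.

\begin{maintheorem}[informal version of Theorems~\ref{thm:upper} and~\ref{thm:lower}]
Suppose that the moments of $g\cdot\theta$ up to order $d^*$ determine the orbit of $\theta$, and that those up to order $d^*-1$ do not. Then the number of samples needed to estimate the orbit to a fixed small accuracy is $\Theta(\sigma^{2d^*})$ as $\sigma\to\infty$.
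\end{maintheorem}

The purpose of this paper is to give a simpler proof.

\subsection{Main results and ideas of the proofs}

We prove the formal versions of the Main Theorem, \cite[Theorems~2.15 and~2.16]{BBK}, which also cover projections, mixtures of several signals, and recovery up to a finite list. We then prove the criterion of \cite[Section~3.2]{BBK} that identifies the exponent for generic list recovery, together with its bound on the list size. The statements are due to those authors. We do not revisit their computational tests or examples.

\begin{itemize}
\item \textbf{Lower bound} (Theorem~\ref{thm:lower}). The density of $y/\sigma$ is an entire function of the signal-to-noise ratio $t$. If two signals share $d-1$ moments, the difference of their densities is divisible by $t^d$. By Poisson's formula, the quotient is an average of differences of Gaussians with bounded complex means. The factor $t^{2d}$ therefore comes out of the $\chi^2$-divergence before anything is estimated, and Jensen's inequality handles what remains.

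\item \textbf{Upper bound} (Theorem~\ref{thm:upper}). We minimize a moment misfit over lists of well-separated points. The true list is a competitor, so each output point is near some true orbit. The pigeonhole principle then shows that no orbit is missed.

\item \textbf{Generic list recovery} (Theorem~\ref{thm:list}). An invariant that is algebraic over the known invariants takes few values on a generic level set, because a polynomial has few roots. An invariant that is transcendental over them varies along an explicit flow which preserves them all.
\end{itemize}

\subsection{Relation to prior art in orbit recovery}

The lower bound in \cite{BBK} follows Bandeira, Rigollet and Weed \cite{BRW}, who build on \cite{LNS,CL}. That proof treats $d=1$ separately. For $d>1$ it centers the two mixtures, replaces the denominator of the $\chi^2$-divergence by a Gaussian, expands the result as a series in the norms of moment tensors, and bounds the tail. The shortest version we know is the univariate Hermite expansion of Wu and Yang \cite[Lemma~9]{WY}, which also needs centering and leaves a series to be summed. Our proof has no case distinction, centering, orthogonality relation or series, and its constant is still independent of the dimension. The series does give finer information when moments agree only approximately, but the theorem does not need this.

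The idea of viewing the density as a function of $1/\sigma$ appears in Abbe, Pereira and Singer \cite{APS}, who obtain an asymptotic Taylor expansion of the divergence. Balanov, Bendory and Edidin \cite{BBE} extend that approach to general weak-signal models, under regularity assumptions on the likelihood ratio and its reciprocal. Lee and Ma \cite{LM} differentiate along the same real path to compare divergences. Complex analysis has also been applied to transforms of mixtures, for example in \cite{TP}. The step that we have not seen elsewhere is to move the signal-to-noise ratio to the unit circle, which leaves no remainder to control.

Our upper bound keeps the outline of \cite{BBK}: unbiased polynomial statistics, the median device of Nemirovsky and Yudin \cite{NY}, and compactness. The saving is in its execution. One minimization replaces the confidence set, the net of the orbit space and the clustering step.

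\subsection{Relation to invariant theory}

There are two proofs of the generic list criterion in \cite{BBK}. One uses quotient varieties, generic smoothness and the density of real points. The other uses the primitive element theorem and two applications of the constant rank theorem. Both start from the finite generation of the invariant ring. We need none of these results.

The ingredients we do use are classical. Orbits are separated by averaging a polynomial approximation, as recalled in \cite[Appendix~A]{BBK}. Our computation with gradients is the usual one behind the Jacobian criterion (see \cite{ER}). Moving in directions along which all observed quantities are constant is familiar from the theory of observability \cite{HK}.

\subsubsection*{Organization of the paper}

Section~\ref{sec:stat} sets up the model and states the statistical results. Section~\ref{sec:alg} states the algebraic criterion and combines it with them. The proofs occupy Sections~\ref{sec:proofs-stat} and~\ref{sec:proofs-alg}. The Main Theorem needs only Section~\ref{sec:proofs-stat}.

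\section{Orbit recovery and invariant features}\label{sec:stat}

\subsection{General problem statement}

Let a compact group $\tilde G$ act continuously and orthogonally on $\RR^p$, let $\Pi:\RR^p\to\RR^q$ be linear, and let $K\ge1$. A signal is a point $\theta=(\theta_1,\dots,\theta_K,\bar w)$ of
\[
V=(\RR^p)^K\oplus\{\bar w\in\RR^K:\textstyle\sum_j\bar w_j=0\},
\]
and its \emph{weights} are $w_j=\bar w_j+1/K$. Write $V_+$ for the closed set of signals with nonnegative weights. The group $G=\tilde G^K\rtimes S_K$ acts orthogonally on $V$, moving each $\theta_j$ separately and permuting the indices. Errors are measured by the pseudometric $d_G(\theta,\tau)=\min_{g\in G}\|\theta-g\cdot\tau\|$, which we also apply to orbits.

\begin{problem}[generalized orbit recovery]
For $\theta\in V_+$, let $\rP_\theta$ be the law of
\[
y=x+\xi,\qquad x=\Pi(g\cdot\theta_j),
\]
where $g$ is Haar-distributed on $\tilde G$, the index $j$ has law $w$, and $\xi\sim\cN(0,\sigma^2I_q)$, all independent. Given $\sigma$ and $n$ independent samples from $\rP_\theta$, estimate the $G$-orbit of $\theta$.
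\end{problem}

Model~\eqref{eq:basic} is the case $K=1$ and $\Pi=I$, in which $V_+=V=\RR^p$.

\begin{definition}[moments and matching set]
The $k$th \emph{moment tensor} is the $G$-invariant polynomial map
\[
T_k(\theta)=\sum_{j=1}^K w_j\,\EE_g\big[(\Pi(g\cdot\theta_j))^{\otimes k}\big]
\]
on $V$. For $\theta\in V_+$ it equals $\EE[x^{\otimes k}]$. The \emph{matching set} of order $d$ is
\[
\cM_{\theta,d}=\{\tau\in V:T_k(\tau)=T_k(\theta)\text{ for }1\le k\le d\}.
\]
\end{definition}

\subsection{Statistical results}

\begin{theorem}[upper bound]\label{thm:upper}
Let $\theta\in V_+$ and $d\ge1$, and let $\Omega$ be either $V$ or $V_+$. Suppose that $\cM_{\theta,d}\cap\Omega$ consists of finitely many orbits $\mathfrak o_1,\dots,\mathfrak o_M$. There is an $\eps_\theta>0$, and for each $0<\eps<\eps_\theta$ a constant $c=c_{\theta,\eps,d}$, such that the following holds. If $\sigma\ge1$, $0<\delta\le\frac12$ and
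\[
n\ge c\log(1/\delta)\,\sigma^{2d},
\]
then the estimators $\hat\theta_1,\dots,\hat\theta_M$ of Section~\ref{sec:upper} can, with probability at least $1-\delta$, be ordered so that $d_G(\hat\theta_i,\mathfrak o_i)\le\eps$ for all $i$.
\end{theorem}

\begin{theorem}[lower bound]\label{thm:lower}
Let $d\ge1$ and $\tau_1,\tau_2\in\cM_{\theta,d-1}\cap V_+$. Let $R>0$ be such that $\|x\|\le R$ almost surely under both signals. If
\[
1\le n\le 10^{-3}(\sigma/R)^{2d},
\]
then $\TV(\rP^n_{\tau_1},\rP^n_{\tau_2})<\frac14$. In particular, no test between $\tau_1$ and $\tau_2$ is correct with probability at least $\frac23$ under both.
\end{theorem}

The conditions on $\sigma$, $\delta$ and $R$ spell out the conventions under which the proofs in \cite[Section~6]{BBK} operate. There the signals are normalized so that $R$ is a fixed constant, and the bound on $n$ in Theorem~\ref{thm:lower} reads $n\le c_d\sigma^{2d}$.

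The Main Theorem follows by taking $d=d^*$. Sufficiency is Theorem~\ref{thm:upper} with $M=1$. For necessity, choose a signal $\tau$ outside the orbit of $\theta$ with the same first $d^*-1$ moments. An estimator with error less than $d_G(\theta,\tau)/2$ at both signals gives a test between them, so Theorem~\ref{thm:lower} applies. As in \cite{BBK}, necessity is meant in this two-point sense.

\section{Algebraic criterion for generic list recovery}\label{sec:alg}

Write $\RR[V]$ and $\RR(V)$ for the polynomial and rational functions on $V$, and $\RR[V]^G$ for the invariant polynomials. Given $U\subseteq\RR[V]^G$, let $F_U\subseteq F_G$ be the subfields of $\RR(V)$ generated over $\RR$ by $U$ and by $\RR[V]^G$. The largest number of algebraically independent elements of a set is denoted by $\trdeg$. Thus $\trdeg U=\trdeg\RR[V]^G$ exactly when every invariant is algebraic over $F_U$. The \emph{level set} of $\theta$ is
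\[
\{\tau\in V:u(\tau)=u(\theta)\text{ for all }u\in U\}.
\]

\begin{theorem}[generic list recovery]\label{thm:list}
Let $G$ be any compact group acting continuously and orthogonally on a Euclidean space $V$, and let $U\subseteq\RR[V]^G$.
\begin{enumerate}
\item[(a)] If $\trdeg U=\trdeg\RR[V]^G$, then $D=[F_G:F_U]$ is finite, and the level set of almost every $\theta$ contains at most $D$ orbits.
\item[(b)] If $\trdeg U<\trdeg\RR[V]^G$, then for almost every $\theta$, every neighborhood of $\theta$ in its level set meets infinitely many orbits.
\end{enumerate}
\end{theorem}

Let $U_{\le d}$ be the span of the entries of $T_1,\dots,T_d$. Its level sets are the matching sets.

\begin{corollary}
Suppose that $d\ge1$ is the least integer with $\trdeg U_{\le d}=\trdeg\RR[V]^G$. For almost every $\theta\in V_+$, recovery up to a finite list has sample complexity $\Theta(\sigma^{2d})$.
\end{corollary}

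\begin{proof}
Sufficiency follows from Theorems~\ref{thm:list}(a) and~\ref{thm:upper}. For necessity, we may assume that $\theta$ is interior to $V_+$. Fix any list size $L$. Theorem~\ref{thm:list}(b) gives $3L$ signals in $\cM_{\theta,d-1}\cap V_+$ whose orbits are more than $2\eps$ apart, for some $\eps>0$. A list of size $L$ comes within $\eps$ of at most $L$ of them. So for any procedure, one of these signals, say $\tau$, is approximated with $\rP_\theta^n$-probability at most $\frac13$. For $n$ as in Theorem~\ref{thm:lower}, the procedure then succeeds at $\tau$ with probability less than $\frac13+\frac14<\frac23$.
\end{proof}

\section{Proofs for Section~\ref{sec:stat}: statistical results}\label{sec:proofs-stat}

Throughout this section, $Z\sim\cN(0,I_q)$ is independent of all other random variables.

\subsection{Upper bound}\label{sec:upper}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
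Write $\cM=\cM_{\theta,d}\cap\Omega$. Let $T$ list the entries of $T_1,\dots,T_d$, one for each monomial, so that $T(\theta)=(\EE x^\alpha)_{1\le|\alpha|\le d}$. Let $4\eps_\theta$ be the least distance between two of the $\mathfrak o_i$, with $\eps_\theta=1$ if $M=1$.

\emph{The statistic.} The linear map $f\mapsto\EE f(\,\cdot+Z)$ preserves the top-degree part of a polynomial, so it is a bijection on polynomials of degree at most $d$. Let $h_\alpha$ be the preimage of the monomial with exponent $\alpha$ (a Hermite polynomial), and put $S(y)=(\sigma^{|\alpha|}h_\alpha(y/\sigma))_\alpha$. The vector $y/\sigma$ has the law of $x/\sigma+Z$, and $x/\sigma$ is bounded uniformly in $\sigma\ge1$. Hence
\[
\EE S(y)=T(\theta),\qquad \EE\|S(y)\|^2\le C^2\sigma^{2d},
\]
with $C>0$ independent of $\sigma$.

\emph{The estimator.} Let $m$ be the least odd integer with $m\ge\log_2(1/\delta)$. Let $S_1,\dots,S_m$ be the averages of $S$ over disjoint blocks of $b=\lfloor n/m\rfloor$ samples, and set $r=\sigma^d/\sqrt b$. Since $m\le3\log_2(1/\delta)$, for $c\ge5$ we have $n\ge m$ and $r^2\le2m\sigma^{2d}/n\le9/c$. Define
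\[
\ell(\tau)=\|\tau\|+\frac1r\,\median_{1\le j\le m}\|S_j-T(\tau)\|.
\]
Among all $M$-tuples in $\Omega$ with pairwise $d_G$-distances at least $3\eps$, let $(\hat\theta_1,\dots,\hat\theta_M)$ minimize $\max_i\ell(\hat\theta_i)$, with ties broken lexicographically. Representatives of the $\mathfrak o_i$ form one such tuple. The minimum is attained because $\ell$ is continuous and $\ell(\tau)\ge\|\tau\|$.

\emph{The analysis.} Call block $j$ \emph{good} if $\|S_j-T(\theta)\|\le4Cr$. By Chebyshev's inequality, each block is bad with probability at most $\frac1{16}$. So a majority of the blocks are good, except with probability at most $2^m16^{-m/2}\le\delta$. Assume that they are.

Then $\ell\le B$ on $\cM$, where $B=4C+\max_{\tau\in\cM}\|\tau\|$. By minimality, $\ell(\hat\theta_i)\le B$ for every $i$. Two majorities share a block, so $\ell(\tau)\le B$ implies
\begin{equation}\label{eq:fit}
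\|\tau\|\le B,\qquad \|T(\tau)-T(\theta)\|\le 2Br\le 6B/\sqrt c .
\end{equation}
The points of $\Omega$ with norm at most $B$ and distance at least $\eps$ from $\cM$ form a compact set on which $\|T(\tau)-T(\theta)\|$ is positive. Choose $c$ so large that \eqref{eq:fit} excludes this set. Then each $\hat\theta_i$ is within $\eps$ of one of the $M$ orbits. No two are within $\eps$ of the same orbit, since they are at least $3\eps$ apart. The assignment of estimators to orbits is therefore a bijection.
\end{proof}

\begin{remark}
This estimator is given $M$ but no bound on the signal. The one in \cite{BBK} is instead given a bounded set containing $\cM$. The same proof covers that situation. A valid $B$ is then known, and we output any maximal subset of $\{\tau\in\Omega:\ell(\tau)\le B\}$ with pairwise distances at least $3\eps$. As above, its points are within $\eps$ of distinct orbits. By maximality, each $\mathfrak o_i$ is within $3\eps$ of an output point. That point must be assigned to $\mathfrak o_i$, since the orbits are more than $4\eps$ apart.
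\end{remark}

\subsection{Lower bound}

For laws $P_1,P_2$ with positive densities $f_1,f_2$, write $\chi^2(P_1\|P_2)=\int(f_1-f_2)^2/f_2$.

\begin{proposition}\label{prop:chi}
Let $x_1,x_2$ be random vectors in the unit ball of $\RR^q$ whose moments of order less than $d$ agree. Let $0<t<1$, and let $P_j$ be the law of $tx_j+Z$. Then
\[
\chi^2(P_1\|P_2)\le4e^4\,t^{2d}.
\]
\end{proposition}

\begin{proof}
Extend the Gaussian density $\varphi(u)=(2\pi)^{-q/2}\exp(-\frac12\sum_iu_i^2)$ to $u\in\CC^q$. For $a\in\CC^q$ and $b\in\RR^q$ we have, with the Hermitian norm,
\begin{equation}\label{eq:gauss}
\int_{\RR^q}\frac{|\varphi(z-a)|^2}{\varphi(z-b)}\,dz=e^{\|a-b\|^2}.
\end{equation}
Indeed, a translation reduces to $b=0$, and the integral is then
$\EE\exp\big(2\langle Z,\operatorname{Re}a\rangle-\|\operatorname{Re}a\|^2+\|\operatorname{Im}a\|^2\big)=e^{\|a\|^2}$.

Put $f_j(\zeta,z)=\EE\,\varphi(z-\zeta x_j)$, so that $f_j(t,\cdot)$ is the density of $P_j$. For fixed $z$ this is an entire function of $\zeta$, because $x_j$ is bounded. Its $k$th derivative at $\zeta=0$ is $\EE[(-x_j\cdot\nabla)^k\varphi(z)]$, which depends only on the $k$th moments of $x_j$. Hence $\zeta^{-d}(f_1-f_2)(\zeta,z)$ is entire as well.

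Poisson's formula says that $F(t)=\EE F(\zeta)$ for every entire $F$, where $\zeta$ is a random point of the unit circle with density $(1-t^2)/|\zeta-t|^2$ relative to the uniform law. Take $\zeta$ independent of $x_1,x_2$. We obtain the exact identity
\begin{equation}\label{eq:key}
f_1(t,z)-f_2(t,z)=t^d\;\EE\Big[\zeta^{-d}\big(\varphi(z-\zeta x_1)-\varphi(z-\zeta x_2)\big)\Big].
\end{equation}
Let $x'$ be an independent copy of $x_2$. By \eqref{eq:key} and Jensen's inequality,
\[
\big(f_1(t,z)-f_2(t,z)\big)^2\le2t^{2d}\sum_{j=1}^2\EE|\varphi(z-\zeta x_j)|^2,
\qquad
\frac1{f_2(t,z)}\le\EE\frac1{\varphi(z-tx')}.
\]
Multiply these inequalities and integrate in $z$. By Tonelli's theorem and \eqref{eq:gauss},
\[
\chi^2(P_1\|P_2)\le2t^{2d}\sum_{j=1}^2\EE\,e^{\|\zeta x_j-tx'\|^2}\le4e^4\,t^{2d}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $t=R/\sigma$. The hypothesis gives $nt^{2d}\le10^{-3}$, so $t<1$. Under $\tau_j$, the vector $y/\sigma$ has the law $P_j$ of Proposition~\ref{prop:chi}, with $x_j=x/R$. By the Cauchy--Schwarz inequality and independence,
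\[
4\TV(P_1^n,P_2^n)^2\le\chi^2(P_1^n\|P_2^n)=\big(1+\chi^2(P_1\|P_2)\big)^n-1\le e^{4e^4/1000}-1<\tfrac14 .
\]
The two success probabilities of any test therefore sum to less than $1+\frac14<\frac43$.
\end{proof}

\begin{remark}
On the circle of radius $\rho\ge1$, the same argument gives $\chi^2(P_1\|P_2)\le4e^{4\rho^2}(t/\rho)^{2d}$. For $\rho=\sqrt d$ this is at most $4(e^2t)^{2d}/d!$. So the factorial in the divergence bound of \cite[Section~6.2]{BBK} is recovered too.
\end{remark}

\section{Proofs for Section~\ref{sec:alg}: algebraic results}\label{sec:proofs-alg}

Fix coordinates $v_1,\dots,v_N$ on $V$. Recall that the zero set of a nonzero polynomial has measure zero.

\subsection{Bounding the list size by counting roots}

\begin{proof}[Proof of Theorem~\ref{thm:list}(a)]
Choose a set $I$ of coordinates that is a transcendence basis of $\RR(V)$ over $F_G$. Since $F_G$ is algebraic over $F_U$, the finitely generated extension $\RR(V)/F_U(I)$ is algebraic, and hence finite. Elements of $F_G$ that are linearly independent over $F_U$ remain so over $F_U(I)$, as one sees by clearing denominators and comparing coefficients of monomials in $I$. Thus $D\le[\RR(V):F_U(I)]<\infty$.

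Let $H\subseteq\RR[V]^G$ be the countable set of Haar averages of polynomials with rational coefficients. Any distinct orbits $\mathfrak o_0,\dots,\mathfrak o_D$ are disjoint compact sets. By the Stone--Weierstrass theorem, some polynomial with rational coefficients is within $\frac13$ of $j$ on $\mathfrak o_j$ for every $j$, and the same then holds for its average. So some $h\in H$ takes $D+1$ different values on these orbits.

For each $h\in H$, the powers $1,h,\dots,h^D$ are linearly dependent over $F_U$. Fix a relation
\[
a_{h,0}+a_{h,1}h+\dots+a_{h,D}h^D=0
\]
whose coefficients are polynomials in elements of $U$, not all zero. Since $H$ is countable, for almost every $\theta$ all the univariate polynomials $\sum_ja_{h,j}(\theta)X^j$ are nonzero. The $a_{h,j}$ are constant on the level set of such a $\theta$, so each $h\in H$ takes at most $D$ values there. The level set therefore cannot contain $D+1$ orbits.
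\end{proof}

\subsection{The converse by a flow}

\begin{proof}[Proof of Theorem~\ref{thm:list}(b)]
Choose an invariant $h$ that is transcendental over $F_U$. Take a maximal algebraically independent subset of $U$, add $h$, and complete with coordinates to a transcendence basis $z_1,\dots,z_{N-1},h$ of $\RR(V)$ over $\RR$. Define a polynomial vector field $W$ by
\[
\langle W,a\rangle=\det(\nabla z_1,\dots,\nabla z_{N-1},a)\qquad(a\in\RR^N).
\]

If a polynomial $f$ is algebraic over the field generated by some other polynomials, then $\nabla f$ lies in the $\RR(V)$-span of their gradients. To see this, differentiate $Q(f)=0$, where $Q$ is the minimal polynomial of $f$, and divide by $Q'(f)\ne0$.

Each $u\in U$ is algebraic over $\RR(z_1,\dots,z_{N-1})$, so $\langle W,\nabla u\rangle=0$. Each coordinate $v_i$ is algebraic over $\RR(z_1,\dots,z_{N-1},h)$, so the gradients of these $N$ polynomials span $\RR(V)^N$. Hence $J=\langle W,\nabla h\rangle$ is a nonzero polynomial.

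Let $\theta$ be any point with $J(\theta)\ne0$, and solve $\gamma'=W(\gamma)$, $\gamma(0)=\theta$, for small time. Every $u\in U$ is constant along $\gamma$, so $\gamma$ stays in the level set of $\theta$. On the other hand, $(h\circ\gamma)'(0)=J(\theta)\ne0$. Thus the invariant $h$ takes infinitely many values on every initial arc of $\gamma$, and every such arc meets infinitely many orbits.
\end{proof}

\end{document}
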